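\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textit{\textbf{#1}}}
\newcommand{\un}{\underline{n}}
\newcommand{\on}{\overline{n}}
\newcommand{\he}{\overline{\epsilon}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bc}{\boldsymbol{c}}
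\newcommand{\hV}{\widehat{V}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\RV}{\mathrm{RV}^\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf\Large Large Excursions of Reflected L\'evy Processes:\\ Prescribed Height and Lifetime in the Oscillating Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the excursions above the past infimum of a L\'evy process attracted to a stable law with index $\alpha$ and negativity parameter $\rho\in(0,1)$. Cui, Wu and Xu found the scaling limit of high excursions and the tail of the height when there are no negative jumps, and conjectured that both results hold in general. We prove the conjectured scaling limit, and show that the tail has index $-\alpha\rho$ rather than $-1$. Our main results concern excursions whose height lies in a distant window of fixed length. Every limit point of their rescaled laws is a mixture of two explicit shapes. We give a necessary and sufficient condition for convergence to the stable excursion of height one. The same condition characterizes the local asymptotics of the height and, for non-lattice processes, the joint local asymptotics of height and lifetime. It holds throughout the domain of attraction if and only if $\alpha(1-\rho)>1/2$. In contrast, non-lattice excursions with prescribed lifetime always converge to the normalized stable excursion.
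\end{abstract}

\section{Introduction and main results}

Let $X$ be a real L\'evy process with L\'evy measure $\nu$, past infimum $\underline X$ and past supremum $\overline X$. We write $\un$ and $\on$ for the It\^o measures of the excursions of $X-\underline X$ and $\overline X-X$ away from zero. An excursion $\epsilon$ has \textit{lifetime} $\zeta$ and \textit{height} $\he=\sup_s\epsilon_s$, and it vanishes from time $\zeta$ on. Let $V$ and $\hV$ be the renewal functions of the upward and downward ladder height processes $H$ and $\widehat H$, and let $\kappa$ and $\widehat\kappa$ be the bivariate ladder exponents. The following assumption is in force throughout.

\begin{assumption}\label{A}
For some positive function $\bc$, the variables $X_t/\bc(t)$ converge in law to $Y_1$ as $t\to\infty$, where $Y$ is strictly stable of index $\alpha\in(0,2]$ and $\rho:=\bP(Y_1\le0)\in(0,1)$.
\end{assumption}

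We ask what an excursion looks like when its height, its lifetime, or both are large and known up to a bounded error. The closest earlier results are the following.
\begin{enumerate}
\item[$\bullet$] \textit{Tail conditioning.} Cui, Wu and Xu \cite[Theorem~1.2]{CWX} proved that $\un(\cdot\,|\,\zeta>t)$ converges, after scaling, to its stable analogue. For spectrally positive $X$ they obtained the same for $\un(\cdot\,|\,\he>x)$, together with $\un(\he>x)\sim C/x$ \cite[Theorem~1.4]{CWX}. They conjectured that these two statements hold without the restriction on the jumps \cite[Remark~1.5]{CWX}. For random walks, limit theorems under tail conditioning are classical; see Bolthausen \cite{Bo} and Doney \cite{Do}.

\item[$\bullet$] \textit{Local results for the lifetime.} Doney and Rivero \cite{DR} found the asymptotics of $\un(t<\zeta\le t+\Delta)$, following the work of Vatutin and Wachtel \cite{VW} on random walks. Caravenna and Chaumont \cite{CC} proved an invariance principle for random walk bridges conditioned to stay positive.

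\item[$\bullet$] \textit{Local results for maxima.} Wachtel \cite{Wa} showed that the maximum of the first $n$ steps of an asymptotically stable walk obeys a local limit theorem exactly when the renewal mass function of the ladder heights varies regularly. The local behavior of the height of an excursion has been studied under negative drift, by Perfilev and Wachtel \cite{PW} for light-tailed walks and by Wu and Xu \cite{WX} for heavy-tailed L\'evy processes.
\end{enumerate}

We need some more notation. Let $\RV_\gamma$ be the class of functions regularly varying at infinity with index $\gamma$. We may take $\bc\in\RV_{1/\alpha}$ continuous and strictly increasing, with inverse $T\in\RV_\alpha$. Put
\[
a:=\alpha(1-\rho)\in(0,1],\qquad b:=\alpha\rho\in(0,1],\qquad \epsilon^{(x)}:=\{\epsilon_{sT(x)}/x:s\ge0\}.
\]
Then $V\in\RV_a$ and $\hV\in\RV_b$. Objects attached to $Y$ carry a superscript $Y$. The laws $\un^Y(\cdot\,|\,\he=1)$ and $\un^Y(\cdot\,|\,\zeta=1)$ come from the disintegrations of $\un^Y$ that respect scaling. Path spaces carry the $J_1$ topology, and convergence on $D((0,\infty);\R)$ means convergence on every compact subinterval of $(0,\infty)$.

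\head{Large height.} Our first result settles the conjecture of \cite{CWX}.

\begin{theorem}\label{T1}
As $x,t\to\infty$,
\[
\un(\he>x)\sim\frac{\Gamma(\alpha)}{\Gamma(a)\Gamma(1+b)}\cdot\frac1{\hV(x)}
\quad\mbox{and}\quad
\frac{\un(\he>\bc(t))}{\un(\zeta>t)}\to\frac{\Gamma(\alpha)\Gamma(1-\rho)}{\Gamma(a)}\cdot\widehat\kappa^Y(0,1).
\]
Moreover, the law of $\epsilon^{(x)}$ under $\un(\cdot\,|\,\he>x)$ converges weakly to $\un^Y(\cdot\,|\,\he>1)$ on $D([0,\infty);\R)$.
\end{theorem}

The conjectured shape is therefore always correct. By the elementary renewal theorem, the conjectured tail $C/x$ is correct if and only if $\bE[\widehat H_1]<\infty$. In particular it fails whenever $Y$ has negative jumps.

\head{Prescribed height.} Fix a window $I=(0,\Delta]$. We call $X$ \textit{lattice} if the law of $X_1$ is carried by a translate of some $h\mathbb Z$. In that case $\Delta$ is taken to be a multiple of the largest such $h$; otherwise $\Delta>0$ is arbitrary. Formal differentiation in Theorem~\ref{T1} suggests that
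\[
\theta(x):=\frac{b\,\Delta\cdot\un(\he>x)}{x\cdot\un(\he\in x+I)}
\]
tends to $1$. This can be false, because excursions that reach their top almost at once may be visible on the local scale. Their shape is the \textit{stable descent} $\bD$, which we define as the law of
\[
\{(1-\omega_s)\mathbf 1_{\{s<\sigma_1\}}:s\ge0\}\quad\mbox{under}\quad\on^Y(d\omega\,|\,\overline\omega>1),\qquad\mbox{where }\sigma_y:=\inf\{s\ge0:\omega_s\ge y\}.
\]
The next theorem needs nothing beyond Assumption~\ref{A}. It shows that no other shape can appear.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(1)] We have $\limsup_{x\to\infty}\theta(x)=1$, and $\theta(x)\to1$ as $x\to\infty$ outside a set of Lebesgue density zero.
\item[(2)] Let $x\to\infty$ along a sequence on which $\theta(x)\to\theta\in[0,1]$. Then the law of $\epsilon^{(x)}$ under $\un(\cdot\,|\,\he\in x+I)$ converges weakly on $D((0,\infty);\R)$ to
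\[
\theta\cdot\un^Y(\cdot\,|\,\he=1)+(1-\theta)\cdot\bD,
\]
jointly with its lifetime. If $\theta=1$, the convergence holds on $D([0,\infty);\R)$.
\end{enumerate}
\end{theorem}

Our main theorem determines when the second shape is absent.

\begin{theorem}\label{T3}
The following statements are equivalent.
\begin{enumerate}
\item[(1)] The law of $\epsilon^{(x)}$ under $\un(\cdot\,|\,\he\in x+I)$ converges weakly to $\un^Y(\cdot\,|\,\he=1)$ on $D([0,\infty);\R)$ as $x\to\infty$.
\item[(2)] As $x\to\infty$,
\[
\un(\he\in x+I)\sim\frac{\Gamma(\alpha)}{\Gamma(a)\Gamma(b)}\cdot\frac{\Delta}{x\hV(x)}.
\]
\item[(3)] The L\'evy measure satisfies
\begin{equation}\label{C}
\lim_{\delta\to0+}\limsup_{x\to\infty}\ \frac{x\hV(x)}{V(x)}\int_{[1,\delta x]}\frac{V(z)^2}{z}\,\nu(x-dz)=0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
\begin{enumerate}
\item[(1)] Condition \eqref{C} holds if $\alpha(1-\rho)>1/2$. It also holds if $\nu((x,x+1])=O(1/(xT(x)))$.
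\item[(2)] For every $Y$ with $\alpha(1-\rho)\le1/2$ there is a process $X$ satisfying Assumption~\ref{A} for which $\liminf_{x\to\infty}\theta(x)=0$. If $Y$ is spectrally positive, then $X$ can be chosen spectrally positive.
\end{enumerate}
\end{corollary}

Thus the transition occurs at $\alpha=1$ when $Y$ is symmetric, and at $\alpha=3/2$ in the spectrally positive setting of \cite{CWX}.

\begin{remark}
Condition \eqref{C} is modelled on the criterion of Caravenna and Doney \cite{CD} for the strong renewal theorem, which we use in the proof. Likewise, Theorem~\ref{T2}(1) parallels a result of Garsia and Lamperti \cite{GL}. However, \eqref{C} is strictly stronger than the strong renewal theorem for $H$, which governs the unconditioned maximum in \cite{Wa}. It implies that theorem by Lemma~\ref{L.SRT}. On the other hand, if $X$ is spectrally positive, then $V$ is a multiple of the scale function and $V'(x)=V(x)\,\un(\he>x)$ almost everywhere. The strong renewal theorem for $H$ then always holds, while \eqref{C} may fail.
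\end{remark}

\head{Prescribed lifetime.} Fix a second window $J=(0,\Delta']$. We show in Section~\ref{S5} that under $\un^Y(\cdot\,|\,\he=1)$ the lifetime has a continuous, strictly positive density $\varphi$ on $(0,\infty)$, and that the conditional laws $\un^Y(\cdot\,|\,\zeta=s,\he=1)$ have a version that is weakly continuous in $s$. The first part of our last theorem is the local form of \cite[Theorem~1.2]{CWX}.

\begin{theorem}\label{T4}
Let $X$ be non-lattice.
\begin{enumerate}
\item[(1)] The law of $\{\epsilon_{ts}/\bc(t):s\ge0\}$ under $\un(\cdot\,|\,\zeta\in t+J)$ converges weakly to $\un^Y(\cdot\,|\,\zeta=1)$ on $D([0,\infty);\R)$ as $t\to\infty$.
\item[(2)] Condition \eqref{C} holds if and only if
\begin{equation}\label{joint}
\un(\zeta\in t+J,\ \he\in x+I)\sim\frac{\Gamma(\alpha)}{\Gamma(a)\Gamma(b)}\cdot\frac{\Delta\,\Delta'\,\varphi(s)}{x\,T(x)\,\hV(x)}
\end{equation}
whenever $x\to\infty$ and $t/T(x)\to s\in(0,\infty)$. In that case the law of $\epsilon^{(x)}$ under $\un(\cdot\,|\,\zeta\in t+J,\he\in x+I)$ converges weakly to $\un^Y(\cdot\,|\,\zeta=s,\he=1)$ on $D([0,\infty);\R)$.
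\end{enumerate}
\end{theorem}

Some restriction on lattice processes is needed here: for the compensated standard Poisson process, $\zeta$ is an integer.

\head{Organization of this paper.} Section~\ref{S2} collects the fluctuation theory that we use and proves three auxiliary lemmas. Theorem~\ref{T1} is proved in Section~\ref{S3}. Section~\ref{S4} contains the proofs of Theorems~\ref{T2} and \ref{T3} and of Corollary~\ref{Cor}. Theorem~\ref{T4} is proved in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

We refer to \cite{Be} for fluctuation theory and to \cite{BGT} for regular variation. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means that $cg\le f\le Cg$ for large arguments. Weak convergence of finite measures is denoted by $\Rightarrow$. Under Assumption~\ref{A} the process $X$ oscillates, and $X^{(x)}$ converges in law to $Y$ in $D([0,\infty);\R)$.

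\subsection{Fluctuation theory}

A \textit{finite path} $w$ is a c\`adl\`ag function on an interval $[0,\ell]$, where $\ell=\ell(w)\ge0$. We set $w_{0-}=0$, and write $w_*=w_\ell$ for the endpoint and $\overline w$ for the supremum. Finite paths converge when the pairs $(\ell,w_{\cdot\wedge\ell})$ converge in $\R_+\times D([0,\infty);\R)$. An excursion is a finite path of length $\zeta$. Define concatenation, reversal and descent by
\[
(w\oplus w')_r=w_{r\wedge\ell}+w'_{r-\ell}\mathbf 1_{\{r\ge\ell\}},\qquad
\check w_r=w_*-w_{(\ell-r)-},\qquad
K_y\omega=\{-(\omega_r\wedge y):r\le\sigma_y(\omega)\}.
\]
The first two operations are also applied to measures, by taking images of product measures. Call $w$ \textit{tame} if it has no jump at $0$ or at $\ell$. Reversal is continuous at tame paths, and concatenation is continuous at $(w,w')$ if $w$ is tame and $w'_0=0$.

For $Y$, the origin is regular for both half-lines, and $\overline Y_t$ and $\underline Y_t$ have no atoms. Almost surely, $Y$ first reaches a given level either by jumping strictly across it, or continuously, in which case it crosses the level at once. Hence for each $y>0$, the map $(y,\omega)\mapsto K_y\omega$ is continuous at $(y,\omega)$ for $\on^Y$-almost every $\omega$ with $\overline\omega>y$.

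Let $L$ and $\widehat L$ be the local times at the supremum and at the infimum, normalized by $\kappa(1,0)=\widehat\kappa(1,0)=1$. Then $\kappa(\lambda,0)\widehat\kappa(\lambda,0)=\lambda$. Let $\mathtt d$ be the drift of $\widehat L^{-1}$. It is positive exactly when $0$ is irregular for $(0,\infty)$, which includes the compound Poisson case. In this case $L$ charges time $0$ and the strict upward ladder epochs. We replace its customary exponential weights by their mean $\mathtt d$ in the formulas below, and $\mathtt d\cdot\on$ is the law of $-X$ killed when $X$ enters $(0,\infty)$. In all cases, the excursion under $\un$ is strongly Markovian and evolves as $X$ killed on entering $(-\infty,0]$.

For $s>0$ let $\bP^s$ be the law of $X|_{[0,s]}$, and put
\[
\bN^s:=\un(\epsilon|_{[0,s]}\in\cdot\,;\zeta>s),\qquad \bN:=\mathtt d\cdot\delta_{\mathbf 0}+\int_0^\infty\bN^s\,ds,
\]
where $\mathbf 0$ is the null path of length zero. At an independent exponential time, the reversed pre-supremum path has the law of the post-infimum path. Expressing both laws by the compensation formula gives the classical duality
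\begin{equation}\label{dual}
\bE\Big[\int_{[0,\infty)}F(X|_{[0,s]})\,dL_s\Big]=\bN(F(\check w)),\qquad\mbox{and in particular}\quad V(dy)=\bN(w_*\in dy);
\end{equation}
see \cite{GP} and \cite[Lemma~1]{Ch13}. Let $\tau_z$ be the first time at which the excursion exceeds $z>0$, and extend $\epsilon|_{[0,\tau_z)}$ to $\tau_z$ by its left limit. The compensation formula for the jumps gives
\begin{equation}\label{jump}
\un\big(\epsilon|_{[0,\tau_z)}\in dw,\ \epsilon_{\tau_z}-\epsilon_{\tau_z-}\in du\big)=\bN(dw)\,\nu(du)\quad\mbox{on }\{\overline w\le z<w_*+u\}.
\end{equation}
The atom of $\bN$ accounts for excursions that start with a jump. By Vigon's identities \cite{Vi}, the L\'evy measures of $H$ and $\widehat H$ on $(0,\infty)$ are
\begin{equation}\label{vigon}
\Pi(du)=\int_{[0,\infty)}\hV(dy)\,\nu(y+du),\qquad\widehat\Pi(du)=\int_{[0,\infty)}V(dy)\,\nu(-y-du).
\end{equation}

Objects attached to the L\'evy process $X^{(x)}$, with the same normalization, carry a subscript $x$. Put $p(x)=\widehat\kappa(1/T(x),0)$ and $q(x)=\kappa(1/T(x),0)$, so that $pq=1/T$. Then $\un_x$, $\on_x$ and $\bN_x$ are the images under scaling of $\un/p(x)$, $\on/q(x)$ and $q(x)\bN$. The ladder exponents of $X^{(x)}$ converge to those of $Y$, and therefore (see the proof of \cite[Lemma~14]{DR})
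\begin{equation}\label{V}
p(x)\hV(xy)\to\hV^Y(y)=\frac{y^b}{\Gamma(1+b)\widehat\kappa^Y(0,1)},\qquad q(x)V(xy)\to V^Y(y)=V^Y(1)y^a,\qquad V\hV\asymp T.
\end{equation}
For small $\eta>0$ and large $x$ we have $\bP(\sup_{s\le\eta T(x)}|X_s|<x/2)\ge1/2$. Cutting $[0,\eta T(x)]$ into unit intervals, we deduce that
\begin{equation}\label{tail}
\bP\Big(\sup_{s\le1}|X_s|\ge x\Big)+\nu(\{|u|\ge x\})\le\frac C{T(x)}\quad\mbox{for large }x.
\end{equation}
Finally, $Y_s$ has a bounded, uniformly continuous and positive density $f_s$. The local limit theorems of Gnedenko and Stone \cite{St}, applied to $X_{\lfloor t\rfloor}$, give
\begin{equation}\label{llt}
\sup_{z\in\R}\big|\bc(t)\bP(X_t\in z+I)-\Delta f_1(z/\bc(t))\big|\to0,\qquad\mbox{and so}\quad\sup_{z\in\R}\bP(X_t\in z+I)\le\frac C{\bc(t)}.
\end{equation}
The rescaled windows are denoted by $I_x=(0,\Delta/x]$ and $J_x=(0,\Delta'/T(x)]$.

\subsection{Several auxiliary lemmas}

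We first split the excursion at its maximum, by the method of Greenwood and Pitman \cite{GP}. Since the excursion evolves as $X$, it has a local time measure at its own supremum, again written $dL$. Define the measure of \textit{ascents} by
\[
\bB(F):=\un\Big(\int_{[0,\zeta)}F(\epsilon|_{[0,s]})\,dL_s\Big).
\]
Then $\bB_x$ is the image under scaling of $(q(x)/p(x))\bB$. Let $g$ be the first time at which $\epsilon_g\vee\epsilon_{g-}=\he$. Let $\cR$ be the set of finite paths with $w_r>0$ for $0<r\le\ell$ and $w_r<w_*$ for $0\le r<\ell$.

\begin{lemma}\label{L.dec}
\begin{enumerate}
\item[(1)] For measurable $F\ge0$,
\[
\un\big(F(g,\he,\epsilon)\big)=\int\bB(dw)\int\on(d\omega)\,\mathbf 1_{\{\sigma_{w_*}(\omega)<\infty\}}F\big(\ell(w),w_*,w\oplus K_{w_*}\omega\big).
\]
\item[(2)] On $\{\ell>0\}$ we have $\bB=\int_0^\infty\bB^s\,ds$, where $\bB^s$ is the restriction of $\bN^{s/3}\oplus\bP^{s/3}\oplus\check\bN^{s/3}$ to $\cR$.
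\item[(3)] On $\{w_*>z\}$, the measure $\bB$ is the restriction of $\un(\epsilon|_{[0,\tau_z]}\in\cdot\,;\tau_z<\zeta)\oplus\check\bN$ to paths that are positive on $(0,\ell]$.
\end{enumerate}
\end{lemma}

\proof (1) Exactly one of the excursions of $\epsilon$ below its supremum is deep enough to reach $(-\infty,0]$, and it starts at time $g$. Suppose that $\mathtt d=0$, so that $\epsilon_0=0$ and $g>0$. The Markov property at a time $u>0$ and the compensation formula for the excursions of $\overline X-X$ give the identity on $\{g>u\}$. Now let $u\downarrow0$. If $\mathtt d>0$, sum instead over time $0$ and the strict ladder epochs, using the strong Markov property.

(2) Fix $u>0$. After time $u$, the measure $dL$ is the local time of $\epsilon_{u+\cdot}-\epsilon_u$, restricted to the times at which $\epsilon$ exceeds its values on $[0,u]$. By the Markov property and \eqref{dual},
\[
\bB=\int_u^\infty\big(\bN^u\oplus\check\bN^{s-u}\big)\big|_{\cR}\,ds\quad\mbox{on }\{\ell>u\}.
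\]
The measure $\bN^{v+v'}$ is the restriction of $\bN^v\oplus\bP^{v'}$ to positive paths, and $\bP^{v'}$ is invariant under reversal. Reversal replaces values by left limits, but by quasi-left-continuity this changes the positivity constraint only on a null set. So for $s>3u$, both the integrand and $\bB^s$ equal $(\bN^u\oplus\bP^{2s/3-u}\oplus\check\bN^{s/3})|_\cR$. Let $u\downarrow0$.

(3) The excursion is at its supremum at time $\tau_z$. Apply the strong Markov property and \eqref{dual}.
\qed

The second lemma is a version of Liggett's invariance principle for bridges \cite{Li}.

\begin{lemma}\label{L.bridge}
Let $s_x\to s>0$ and $z_x\to z\in\R$. Then $\frac x\Delta\bP_x^{s_x}(\cdot\,;w_*\in z_x+I_x)$ converges weakly to $f_s(z)$ times the law of the bridge of $Y$ from $0$ to $z$ of length $s$.
\end{lemma}

\proof Fix $u\in(0,1)$. On $[0,us_x]$, the measure has a density with respect to $\bP_x^{us_x}$. By \eqref{llt}, this density converges uniformly to the bounded continuous function $f_{(1-u)s}(z-w_*)$. This gives convergence on initial segments. The measure is invariant under reversal, so the final segments converge too. Taking $u=2/3$ yields tightness on the whole interval, and letting $u\uparrow1$ identifies the limit.
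\qed

The third lemma is used only in Section~\ref{S5}. Estimates like its first assertion appear in \cite{DR,VW}; we include a proof that covers all our processes. Put $\hs_y=\inf\{r:X_r\le-y\}$.

\begin{lemma}\label{L.pass}
For large $t$ we have $\sup_{y>0}\bP(\hs_y\in t+J)\le C/t$. Moreover,
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\ t\cdot\sup_{y>0}\bP\big(\hs_y\in t+J,\ \overline X_{\hs_y}>K\bc(t)\big)=0.
\]
\end{lemma}

\proof We may take $J=(0,1]$.

{\bf Step 1.} We show that
\begin{equation}\label{sum}
\sum_{0\le k\le x}V(k+1)\,\bP(\underline X_1\le-k)\le Cx/\hV(x),\qquad x\ge1.
\end{equation}
Write $\nu_-(z)=\nu((-\infty,-z))$. A descent by $k$ needs either a jump below $-k/3$ or two successive descents by $k/3$. So \eqref{tail} gives $\bP(\underline X_1\le-k)\le\nu_-(k/3)+C/T(k)^2$ for large $k$. By \eqref{vigon} and \cite[Proposition~III.1]{Be},
\[
\int_0^xV(z)\nu_-(z)\,dz\le\int_0^x\widehat\Pi((u,\infty))\,du\le Cx/\hV(x).
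\]
Subadditivity gives $k/\hV(k)\le2x/\hV(x)$ for $1\le k\le x$. Thus $x/\hV(x)$ is bounded below, and by \eqref{V},
\[
\frac{V(k+1)}{T(k)^2}\le\frac{Cx}{\hV(x)}\cdot\frac1{kT(k)}.
\]
The last factor is summable, and \eqref{sum} follows.

{\bf Step 2.} If $e(\lambda)$ is an independent exponential time of rate $\lambda$, then $\bP(\overline X_{e(\lambda)}\le z)/\kappa(\lambda,0)$ increases to $V(z)$ as $\lambda\downarrow0$. With $x=\bc(t)$, this gives
\begin{equation}\label{two}
\bP(\overline X_{t/2}\le z)\le Cq(x)V(z)\quad\mbox{and}\quad\bP(\overline X_{\hs_R}\le z)\le V(z)/V(R),\qquad z,R>0.
\end{equation}
For the first bound take $\lambda=1/t$. For the second, let $\lambda\downarrow0$ in
\[
\bP(\overline X_{e(\lambda)}\le z)\ge\bE\big[e^{-\lambda\hs_R};\overline X_{\hs_R}\le z\big]\cdot\bP(\overline X_{e(\lambda)}\le R).
\]
Let $E_k=\{\hs_y>t,\ k<X_t+y\le k+1\}$. On $E_k$, the reversed path $\{X_t-X_{(t-r)-}:r\le t/2\}$ does not exceed $k+1$. Given this path, the independent variable $X_{t/2}$ must lie in a specified unit interval. Hence $\bP(E_k)\le Cq(x)V(k+1)/x$ by \eqref{llt} and \eqref{two}. By the Markov property, \eqref{tail} and \eqref{sum},
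\[
\bP(\hs_y\in t+J)\le\bP(\underline X_1\le-x)+\sum_{0\le k\le x}\bP(E_k)\bP(\underline X_1\le-k)\le\frac Ct+\frac{Cq(x)}{\hV(x)}\le\frac Ct.
\]

{\bf Step 3.} For the second assertion, let $M\ge1$ and $K\ge4M$. The event $X_t+y>Mx$ contributes at most $C/T(Mx)$. On its complement we distinguish when the level $Kx$ is exceeded. If this happens in $[0,t/2]$, Step~2 bounds the contribution by $Ct^{-1}\bP(\overline X_{t/2}>Kx)$. If it happens in $[t,t+1]$, the contribution is at most $C/T(Kx/2)$. If it happens in $[t/2,t]$, then on $E_k$ the reversed path reaches $(-\infty,-Kx/2]$ without exceeding $k+1$. Repeating Step~2 with the second bound in \eqref{two}, this case contributes at most
\[
\frac C{xV(Kx/2)}\cdot\frac{Mx}{\hV(Mx)}\le\frac{CMK^{-a}}t
\]
for large $t$. Multiply by $t$, and let $t$, $K$ and $M$ tend to infinity in this order.
\qed

\section{Large height}\label{S3}

The first limit in the next proposition is essentially \cite[Theorem~1.2]{CWX}. We give a short proof in the spirit of \cite{Bo,Do}, which also yields convergence of the lifetime.

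\begin{proposition}\label{P.tail}
If $s_x\to s>0$ and $y_x\to y>0$, then, as measures on finite paths,
\[
\un_x(\cdot\,;\zeta>s_x)\Rightarrow\un^Y(\cdot\,;\zeta>s)\quad\mbox{and}\quad\un_x(\cdot\,;\he>y_x)\Rightarrow\un^Y(\cdot\,;\he>y).
\]
The same holds for $\on_x$ and $\on^Y$.
\end{proposition}

\proof By the compensation formula, $(1-e^{-\zeta})\un_x$ is the (possibly defective) law of the excursion of $X^{(x)}$ that straddles $e(1)$. Almost surely, $Y$ attains its infimum over $[0,e(1)]$ at a unique time, which is interior and is a continuity point. After $e(1)$ it crosses this level in the way described in Section~\ref{S2}. The straddling excursion is thus an almost surely continuous functional at $Y$, and
\[
(1-e^{-\zeta})\un_x\Rightarrow(1-e^{-\zeta})\un^Y.
\]
By scaling, $\zeta$ and $\he$ have no atoms under $\un^Y$. The first limit follows, and so does the second one restricted to $\{\zeta>\delta\}$, for any $\delta>0$.

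Put $\pi=\bP(\underline X^{(x)}_\delta\le-y_x)$. The strong Markov property at $\tau_{y_x}$ gives $\un_x(\he>y_x,\zeta\le\delta)\le\pi\cdot\un_x(\he>y_x)$. When $\pi<1$ this reads
\[
\un_x(\he>y_x,\zeta\le\delta)\le\frac\pi{1-\pi}\cdot\un_x(\he>y_x,\zeta>\delta).
\]
The limit of the last factor is at most $\un^Y(\he>y)<\infty$, and $\lim_{\delta\to0}\limsup_{x\to\infty}\pi=0$. This proves the second limit. The argument for $\on_x$ is identical.
\qed

\head{Proof of Theorem~\ref{T1}.} Proposition~\ref{P.tail} gives the weak convergence, as well as
\begin{equation}\label{ht}
\un(\he>x)\sim p(x)\,\un^Y(\he>1)\quad\mbox{and}\quad\un(\zeta>T(x))\sim p(x)\,\un^Y(\zeta>1)=\frac{p(x)}{\Gamma(1-\rho)}.
\end{equation}
It remains to compute $\un^Y(\he>1)$. Let $u(y)$ be the probability that $Y$, started at $y>0$, exceeds $1$ before entering $(-\infty,0]$. Rogozin's formula \cite{Ro} states that
\[
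u(y)=\frac{\Gamma(\alpha)}{\Gamma(a)\Gamma(b)}\int_0^{y\wedge1}v^{b-1}(1-v)^{a-1}\,dv.
\]
In particular $u/\hV^Y$ is bounded. The measure $\hV^Y(\epsilon_s)\,\un^Y(d\epsilon;\zeta>s)$ has mass one, since on $[0,s]$ it is the law of $Y$ conditioned to stay positive \cite[Theorem~3]{Ch96}. Under this measure $\epsilon_s\to0$ in law as $s\downarrow0$, by scaling. The Markov property now gives
\[
\un^Y(\he>1)=\lim_{s\downarrow0}\un^Y\big(u(\epsilon_s);\zeta>s\big)=\lim_{y\downarrow0}\frac{u(y)}{\hV^Y(y)}=\frac{\Gamma(\alpha)}{\Gamma(a)\Gamma(1+b)\hV^Y(1)}.
\]
Insert this in \eqref{ht} and use \eqref{V}.
\qed

\section{Prescribed height}\label{S4}

We begin with a local limit theorem for ascents whose length is of order $T(x)$. It holds with no further condition on $X$.

\begin{proposition}\label{P.bulk}
There are finite measures $\bN_{s,y}$ and $\bB_{s,y}$, depending only on $Y$ and carried by tame paths with $(\ell,w_*)=(s,y)$, such that whenever $(s_x,y_x)\to(s,y)\in(0,\infty)^2$,
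\begin{equation}\label{bulk}
\frac x\Delta\bN_x^{s_x}(\cdot\,;w_*\in y_x+I_x)\Rightarrow\bN_{s,y}\quad\mbox{and}\quad\frac x\Delta\bB_x^{s_x}(\cdot\,;w_*\in y_x+I_x)\Rightarrow\bB_{s,y}.
\end{equation}
They are weakly continuous in $(s,y)$, and $\bN^Y=\iint\bN_{s,y}\,ds\,dy$, $\bB^Y=\iint\bB_{s,y}\,ds\,dy$. For each $\delta>0$ and all large $x$,
\begin{equation}\label{dom}
\frac x\Delta\bB^s_x(w_*\in y+I_x)\le C_\delta\,s^{-1-\rho/2},\qquad s\ge\delta,\ y>0.
\end{equation}
\end{proposition}

\proof Use Lemma~\ref{L.dec}(2), and at first omit the restriction to $\cR$. The laws of the outer pieces $w^1,w^3$ converge by Proposition~\ref{P.tail}. Given these pieces, the middle one must end in $y_x-w^1_*-w^3_*+I_x$. By Skorokhod's representation, Lemma~\ref{L.bridge} and dominated convergence, which is justified by \eqref{llt}, the unrestricted measures converge to a measure $\bQ$. It is obtained by inserting a stable bridge between $w^1$ and $\check w^3$, with weight $f_{s/3}(y-w^1_*-w^3_*)$.

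The restriction to $\cR$ requires $w>0$ on the last two pieces and $w<w_*$ on the first two. It passes to the limit, with $\bB_{s,y}:=\bQ|_\cR$, provided that $\{\inf_{[s/3,s]}w=0\}$ and $\{\sup_{[0,2s/3]}w=y\}$ are $\bQ$-null. As $\bQ$ is invariant under reversal, it suffices to treat
\[
\Big\{\inf_{[s/3,s/2]}w=0\Big\}\quad\mbox{and}\quad\Big\{\sup_{[0,s/2]}w=y\Big\}.
\]
On $[0,s/2]$, the measure $\bQ$ is absolutely continuous with respect to $\bN^{Y,s/3}\oplus\bP^{Y,s/6}$. The extrema of $Y$ have no atoms. So the first event is null by the Markov property at time $s/3$. Since $w_{0+}=0$, the second event is contained in $\bigcup_n\{\sup_{[1/n,s/2]}w=y\}$, which is null by the Markov property at the times $1/n$.

For $\bN^s$ argue in the same way with $\bN^{s/3}\oplus\bP^{2s/3}$, restricted to positive paths. The event $\{\inf_{[s/2,s]}w=0\}$ is null in the limit because the reversed second half is absolutely continuous with respect to $\bP^{Y,s/2}$.

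Since \eqref{bulk} holds along all convergent families $(s_x,y_x)$, the limits are continuous and the convergence is locally uniform for each test function. Integrating it over $(s,y)$, with $X=Y$, gives the two disintegrations. Finally, by \eqref{llt} the left side of \eqref{dom} is at most $C\un_x(\zeta>s/3)^2\,x/\bc(sT(x)/3)$. Potter's bounds and the inequality $2\rho+1/\alpha\ge1+\rho$ give \eqref{dom}.
\qed

By continuity, $\bN_{s,y}$ and $\bB_{s,y}$ inherit the scaling property of $Y$. Identities between densities that hold for almost every $y$ therefore hold at $y=1$. In this way \eqref{dual} and Lemma~\ref{L.dec}(1) give
\begin{equation}\label{mass}
\int_0^\infty\bN_{s,1}(1)\,ds=aV^Y(1)\quad\mbox{and}\quad m:=\int_0^\infty\bB_{s,1}(1)\,ds=\frac{b\cdot\un^Y(\he>1)}{\on^Y(\overline\omega>1)}.
\end{equation}
For the same reason, $\un^Y(\cdot\,|\,\he=1)$ is the law of $w\oplus K_1\omega$, where $w$ and $\omega$ are independent with laws $m^{-1}\int_0^\infty\bB_{s,1}\,ds$ and $\on^Y(\cdot\,|\,\overline\omega>1)$.

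\head{Proof of Theorem~\ref{T2}.} Put
\[
m(x)=\frac x\Delta\bB_x(w_*\in1+I_x)\quad\mbox{and}\quad m_\delta(x)=\frac x\Delta\bB_x(\ell\le\delta,\ w_*\in1+I_x).
\]
For $y\in1+I_x$ we have $\{\overline\omega>1+\Delta/x\}\subset\{\sigma_y<\infty\}\subset\{\overline\omega>1\}$. By Proposition~\ref{P.tail}, the $\on_x$-measures of the two outer sets have the same limit. Lemma~\ref{L.dec}(1), \eqref{mass} and Proposition~\ref{P.bulk} now give
\begin{equation}\label{theta}
\theta(x)\sim\frac m{m(x)}\quad\mbox{and}\quad\frac x\Delta\bB_x(\cdot\,;\ell>\delta,\ w_*\in1+I_x)\Rightarrow\int_\delta^\infty\bB_{s,1}\,ds.
\end{equation}

(1) Letting $\delta\downarrow0$, we get $\liminf m(x)\ge m$, that is, $\liminf1/\theta(x)\ge1$. Write $h(x)=\un(\he>x)\in\RV_{-b}$. Then
\[
\int_x^{2x}\un(\he\in u+I)\,du\sim\Delta(1-2^{-b})h(x)\sim\int_x^{2x}\frac{b\Delta h(u)}u\,du.
\]
Hence $\int_x^{2x}(1/\theta(u)-1)h(u)u^{-1}\,du=o(h(x))$. The negative part of $1/\theta-1$ tends to zero, so $\int_x^{2x}|1/\theta(u)-1|\,du=o(x)$. This proves (1).

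(2) Under $\un_x(\cdot\,|\,\he\in1+I_x)$, write $\epsilon=w\oplus K_{w_*}\omega$ as in Lemma~\ref{L.dec}(1). By the inclusions above, the law of $(w,\omega)$ is at total variation distance $o(1)$ from
\[
\bB_x(\cdot\,|\,w_*\in1+I_x)\otimes\on_x(\cdot\,|\,\overline\omega>1).
\]
The second factor converges to $\on^Y(\cdot\,|\,\overline\omega>1)$. Choose $\delta_x\to0$ slowly enough. By \eqref{theta}, the part of the first factor on $\{\ell>\delta_x\}$ converges to $\theta m^{-1}\int_0^\infty\bB_{s,1}\,ds$. By continuity of $\oplus$ and $K$, this part contributes $\theta\cdot\un^Y(\cdot\,|\,\he=1)$, in the topology of finite paths. The remaining part has mass tending to $1-\theta$. On it, $\epsilon_{\ell+r}=w_*+(K_{w_*}\omega)_r$ with $\ell\le\delta_x$ and $w_*\to1$. So it contributes $(1-\theta)\bD$ on $D((0,\infty);\R)$, jointly with the lifetime.
\qed

To prepare for Theorem~\ref{T3}, set
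\[
\Lambda(x):=\frac{V(x)}{x\hV(x)}\asymp\frac{V(x)^2}{xT(x)},\qquad
\cJ_\delta(x):=\int_{[1,\delta x]}\frac{V(z)^2}z\,\nu(x-dz),\qquad
S_\delta(x):=\bB(\ell\le\delta T(x),\,w_*\in x+I).
\]
Condition \eqref{C} says that $\lim_{\delta\to0}\limsup_{x\to\infty}\cJ_\delta(x)/\Lambda(x)=0$. By \eqref{V} we have $m_\delta(x)\asymp S_\delta(x)/\Lambda(x)$, uniformly in $\delta$. So \eqref{theta} shows that
\begin{equation}\label{crit}
\theta(x)\to1\iff\lim_{\delta\to0+}\limsup_{x\to\infty}m_\delta(x)=0\iff\lim_{\delta\to0+}\limsup_{x\to\infty}\frac{S_\delta(x)}{\Lambda(x)}=0.
\end{equation}

We use the strong renewal theorem in the following form. Let $F$ be a law on $[0,\infty)$ whose renewal function $U$ belongs to $\RV_a$. For $a<1$ this means that the tail of $F$ belongs to $\RV_{-a}$, and the tail is then asymptotic to $C/U$. For $a=1$ it means that the truncated mean varies slowly. If $F$ is arithmetic, let $\Delta$ be a multiple of its span. Then
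\[
U(x+I)\sim a\Delta\,U(x)/x
\]
holds whenever $a>1/2$; see \cite{GL,Er} for $a<1$ and \cite{Uc} for $a=1$. For $a\le1/2$, by \cite[Theorem~1.4]{CD}, it holds if and only if
\begin{equation}\label{CDc}
\lim_{\delta\to0+}\limsup_{x\to\infty}\frac x{U(x)}\int_{[1,\delta x]}\frac{U(z)^2}z\,F(x-dz)=0.
\end{equation}

\begin{lemma}\label{L.SRT}
If \eqref{C} holds, then $V(x+I)\sim a\Delta V(x)/x$ and
\begin{equation}\label{early}
\lim_{\delta\to0+}\limsup_{x\to\infty}\frac x{V(x)}\,\bN(\ell\le\delta T(x),\ w_*\in x+I)=0.
\end{equation}
\end{lemma}

\proof If $H$ takes its values in $h'\mathbb Z$, the Wiener--Hopf factorization shows that the characteristic exponent of $X$ vanishes at $2\pi/h'$. Then $X_1\in h'\mathbb Z$, and $\Delta$ is a multiple of $h'$. So the requirement on $\Delta$ is met by both laws $F$ used below.

If $a>1/2$, write $V=\sum_{n\ge1}F^{*n}$, where $F$ is the law of $H_{e(1)}$. The first claim follows.

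Let $a\le1/2$. By \eqref{vigon},
\[
\int_{[1,\delta x]}\frac{V(z)^2}z\,\Pi(x-dz)\le\int\hV(dy)\,\cJ_\delta(x+y)\le\sup_{x'\ge x}\frac{\cJ_\delta(x')}{\Lambda(x')}\int\hV(dy)\,\Lambda(x+y).
\]
A dyadic decomposition bounds the last integral by $C\sum_{k\ge0}V(2^kx)/(2^kx)\le CV(x)/x$. Hence \eqref{CDc} holds with $V$ and $\Pi$ in place of $U$ and $F$. Put $\lambda=\Pi((1,\infty))$ and $F_0=\lambda^{-1}\Pi|_{(1,\infty)}$. Let $G$ be the law of $H$ just before its first jump larger than $1$; it has an exponential moment. With $F=G*F_0$ and $U=\sum_{n\ge0}F^{*n}$, we have $V=\lambda^{-1}G*U$ and $U\sim\lambda V$. Splitting the integral against $G$ at $x/2$ shows that $F$ inherits \eqref{CDc} from $F_0$. Thus $U$ satisfies the strong renewal theorem. The same splitting and dominated convergence carry it over to $V$.

By \eqref{dual} and \eqref{V}, the first claim says that $\frac x\Delta\bN_x(w_*\in1+I_x)\to aV^Y(1)$. By \eqref{bulk} and Fatou's lemma, the part with $\ell>\delta$ has lower limit at least $\int_\delta^\infty\bN_{s,1}(1)\,ds$. Subtracting and using \eqref{mass} gives \eqref{early}.
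\qed

\head{Proof of Theorem~\ref{T3}.} By Theorem~\ref{T1}, statement (2) says that $\theta(x)\to1$. The right limit of the path at time zero is $0$ under $\un^Y(\cdot\,|\,\he=1)$ and $1$ under $\bD$. So Theorem~\ref{T2} shows that (1) and (2) are equivalent. It remains to show that \eqref{C} is equivalent to the last condition in \eqref{crit}.

{\bf Step 1: sufficiency.} Assume \eqref{C}. Fix $0<4\gamma\le\eta<1/2$ and put $\tau=\tau_{x/2}$. By Lemma~\ref{L.dec}(3),
\begin{equation}\label{up}
S_\delta(x)\le\int_{[x/2,\infty)}\un(\epsilon_\tau\in dy,\tau<\zeta)\,\bN(\ell\le\delta T(x),\ w_*\in x-y+I).
\end{equation}
The part with $y\le(1-\gamma)x$ is at most
\[
\un(\he>x/2)\cdot\sup_{\gamma x\le z\le x/2}\bN(\ell\le C_\gamma\delta T(z),\ w_*\in z+I).
\]
By Theorem~\ref{T1} and \eqref{early}, its ratio to $\Lambda(x)$ vanishes as $x\to\infty$ and then $\delta\to0$.

If $y>(1-\gamma)x$, the level $x/2$ is passed by a jump $u>x/4$. Moreover, for large $x$ the last piece has $w_*\le2\gamma x$. By \eqref{jump} and \eqref{dual}, this part of \eqref{up} is at most
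\[
\int_{(x/4,\infty)}W(x-u)\,\nu(du),\qquad\mbox{where}\quad W(z):=\int_{[0,2\gamma x]}V(dv)\,V(z-v+I).
\]
The function $W$ vanishes for $z<-\Delta$ and is bounded on bounded sets, uniformly in $x$ and $\gamma$. Lemma~\ref{L.SRT} gives
\[
W(z)\le V*V(z+I)\le2\int_{[0,(z+\Delta)/2]}V(dv)\,V(z-v+I)\le\frac{CV(z)^2}z,\qquad z\ge1.
\]
For $\eta x<z\le x$ it also gives $W(z)\le C_\eta V(2\gamma x)V(x)/x$. Note that $\nu([x-1,x+\Delta])\le C\cJ_\eta(x+\Delta+1)$. Using \eqref{tail} on the range $z>\eta x$, we find for large $x$ that
\[
\int_{(x/4,\infty)}W(x-u)\,\nu(du)\le C\cJ_\eta(x+\Delta+1)+C\cJ_\eta(x)+C_\eta\gamma^a\Lambda(x).
\]
Here $C$ does not depend on $\gamma$ or $\eta$, and $C_\eta$ does not depend on $\gamma$. Divide by $\Lambda(x)$, and let $x\to\infty$, $\delta\to0$, $\gamma\to0$ and $\eta\to0$ in this order. This proves the last condition in \eqref{crit}.

{\bf Step 2: necessity.} We first derive a lower bound that is valid for every $X$. By \eqref{bulk}, \eqref{mass} and Fatou's lemma, there are constants $K,c,z_0$ such that
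\[
\bN(\ell<KT(z),\ \overline w<Kz,\ w_*\in z+I)\ge cV(z)/z,\qquad z\ge z_0.
\]
Fix $\delta>0$. Put $\mathcal G=\{\ell\le\delta T(x)/2,\ \overline w\le x/4\}$ and $V^*(dy)=\bN(\mathcal G;w_*\in dy)$. If $\gamma=\gamma(\delta)$ is small and $x$ is large, then $V^*(z+I)\ge cV(z)/z$ for $z_0\le z\le\gamma x$. Hence there are $c,z_1$, not depending on $\delta$ or $x$, such that
\[
V^**V^*(z+I)\ge\int_{(z/3,2z/3]}V^*(dy)\,V^*(z-y+I)\ge\frac{cV(z)^2}z,\qquad z_1\le z\le\gamma x.
\]
Consider a path made of $w^1\in\mathcal G$, then a jump, then the reversal of some $w^2\in\mathcal G$, and suppose that it ends in $x+I$. It stays below $x/2$ before the jump and above $x/2$ after it, and its length is at most $\delta T(x)$. By Lemma~\ref{L.dec}(3) and \eqref{jump},
\begin{equation}\label{low}
S_\delta(x)\ge V^**\nu*V^*(x+I)\ge c\int_{[z_1,\gamma x]}\frac{V(z)^2}z\,\nu(x-dz).
\end{equation}
The range $1\le z\le z_1$ in $\cJ_\gamma(x)$ is controlled by \eqref{low} at the point $x+z_1$. Therefore $\cJ_{\gamma(\delta)}(x)\le C(S_\delta(x)+S_\delta(x+z_1))$ for large $x$, with $C$ independent of $\delta$. So the last condition in \eqref{crit} implies \eqref{C}.
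\qed

\head{Proof of Corollary~\ref{Cor}.} (1) Let $\delta<1/2$. If $a>1/2$, then $\sup_{1\le z\le\delta x}V(z)^2/z\sim V(\delta x)^2/(\delta x)$. So \eqref{tail} gives $\cJ_\delta(x)\le C\delta^{2a-1}\Lambda(x)$ for large $x$. Under the local bound on $\nu$, Karamata's theorem gives $\cJ_\delta(x)\le CV(\delta x)^2/(xT(x))\le C\delta^{2a}\Lambda(x)$.

(2) Let $a\le1/2$, so that $\alpha=a+b\le3/2$. It suffices to construct $X$ and points $x_n\to\infty$ with
\begin{equation}\label{atoms}
\nu(\{x_n\})/\Lambda(x_n)\to\infty.
\end{equation}
Indeed, \eqref{low} and \eqref{theta} then give $\theta(x_n+z_1)\to0$.

If $Y$ is spectrally positive, take the centered process without Gaussian part whose L\'evy measure is
\[
\nu(du)=u^{-1-\alpha}\log u\cdot\mathbf 1_{\{u>1\}}\,du+\sum_{n\ge1}2^{-n\alpha}\delta_{2^n}(du).
\]
It is attracted to $Y$, with $T(x)\asymp x^\alpha/\log x$. Since $\hV(x)\asymp x$, we have $\Lambda(x)\asymp T(x)/x^3$. At $x_n=2^n$ the ratio in \eqref{atoms} is of order $x_n^{3-2\alpha}\log x_n$, which tends to infinity.

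For general $Y$, let $\xi$ be an independent subordinator with Laplace exponent $\Phi(\lambda)=\lambda\log(e+1/\lambda)$. Put $\bc(t)=(t\log t)^{1/\alpha}$ for $t\ge e$. For $\mu>0$ we have $t\Phi(\mu/(t\log t))\to\mu$. Treating $\mu\le\sqrt t$ and $\mu>\sqrt t$ separately, we also see that $t\Phi(\mu/(t\log t))\ge c(\mu\wedge\sqrt\mu)$. Hence $\xi_t/(t\log t)\to1$ in probability, and
\[
\bE\big[\xi_t^{-1/\alpha}\big]=\frac1{\Gamma(1/\alpha)}\int_0^\infty\lambda^{1/\alpha-1}e^{-t\Phi(\lambda)}\,d\lambda\le\frac C{\bc(t)}.
\]
Put $t_n=\exp(25^n)$ and $x_n=\bc(t_n)$. Let $Z^n$ be the difference of two Poisson processes of rate $4^{-n}/t_n$, all processes being independent. Define
\[
X_t:=Y_{\xi_t}+Z_t,\qquad Z:=\sum_{n\ge1}x_nZ^n.
\]
We have $\bP(Z^n_t\ne0)\le\bE|Z^n_t|\le2^{1-n}(t/t_n)^{1/2}$, and $x_n/\bc(t)\le(t/t_n)^{-1/\alpha}$ for $t\ge t_n$. Therefore
\[
\eta(t):=\bE\Big[1\wedge\frac{|Z_t|}{\bc(t)}\Big]\le\sum_{n\ge1}2^{1-n}\min\big\{(t/t_n)^{1/2},(t/t_n)^{1/2-1/\alpha}\big\}.
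\]
As $\alpha<2$, it follows that $\eta(t)\to0$ and $\int_e^\infty\eta(t)t^{-1}dt<\infty$. In particular $X$ satisfies Assumption~\ref{A}. Since $f_1$ is bounded, Jensen's inequality gives
\[
|\bP(X_t>0)-(1-\rho)|\le C\,\bE\big[1\wedge|Z_t|\xi_t^{-1/\alpha}\big]\le C\eta(t).
\]
By Fristedt's formula, $\kappa(1/t,0)=\exp\int_0^\infty(e^{-s}-e^{-s/t})\bP(X_s>0)s^{-1}ds\asymp t^{\rho-1}$. So $V(x_n)\asymp t_n^{1-\rho}$ by \eqref{V}. Because $2(1-\rho)\le1/\alpha$, the ratio in \eqref{atoms} is at least
\[
c\,4^{-n}x_n\,t_n^{-2(1-\rho)}\ge c\,4^{-n}(\log t_n)^{1/\alpha}\ge c\,(5/4)^n.
\]
This proves \eqref{atoms}.
\qed

\section{Prescribed lifetime}\label{S5}

In this section $X$ is non-lattice, so that Proposition~\ref{P.bulk} applies to windows of any length. For $t,y>0$ and a functional $F$ of $(g,\epsilon)$, define
\begin{align*}
\bM_x^{t,y}(F)&:=\frac{xT(x)}{\Delta\Delta'}\,\un_x(F;\ \zeta\in t+J_x,\ \he\in y+I_x),\\
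\bM_{t,y}(F)&:=\int\on^Y(d\omega)\,\mathbf 1_{\{\sigma_y<t\}}\int\bB_{t-\sigma_y,y}(dw)\,F(t-\sigma_y,\,w\oplus K_y\omega).
\end{align*}
Lemma~\ref{L.dec}(1) and Proposition~\ref{P.bulk} give $\un^Y=\iint\bM_{t,y}\,dt\,dy$. By scaling,
\begin{equation}\label{marg}
\int_0^\infty\bM_{1,y}\,dy=\rho\,\un^Y(\zeta>1)\,\un^Y(\cdot\,|\,\zeta=1),\qquad
\int_0^\infty\bM_{t,1}\,dt=b\,\un^Y(\he>1)\,\un^Y(\cdot\,|\,\he=1).
\end{equation}

The main point in the next lemma is that the duration of the descent depends, on the scale of $J$, on the position of the maximum inside its window.

\begin{lemma}\label{L.joint}
Let $F\ge0$ be bounded and continuous, and vanish on $\{g\le\delta\}$ for some $\delta>0$. Then $\bM_x^{t,y}(F)\to\bM_{t,y}(F)<\infty$, locally uniformly in $(t,y)\in(0,\infty)^2$.
\end{lemma}

\proof It suffices to prove convergence along families $(t_x,y_x)\to(t,y)$. By Lemma~\ref{L.dec}, $\bM_x^{t_x,y_x}(F)=\on_x(\Psi_x;\sigma_{y_x}<\infty)$, where
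\[
\Psi_x(\omega)=\frac{xT(x)}{\Delta\Delta'}\int_\delta^\infty\bB_x^s\big(F(s,w\oplus K_{w_*}\omega);\ w_*\in y_x+I_x,\ s+\sigma_{w_*}(\omega)\in t_x+J_x\big)\,ds.
\]
Let $\Psi(\omega)$ be the inner integral in the definition of $\bM_{t,y}(F)$, with $\Psi=0$ if $\sigma_y\ge t$. By Proposition~\ref{P.tail}, $\on_x(\cdot\,;\sigma_{y_x}<\infty)\Rightarrow\on^Y(\cdot\,;\overline\omega>y)$. We work under these measures, normalized to have mass one.

{\bf Step 1.} We show that the $\Psi_x$ are uniformly integrable. Choose $t_0$ with $\pi:=\bP(\hs_\Delta\le t_0)>0$. Put $s_0=\sigma_{y_x}$ and
\[
s_{j+1}=\inf\{r\ge s_j+t_0/T(x):\omega_r\ge y_x\}.
\]
Every finite $\sigma_u$ with $u\in y_x+I_x$ lies in one of the intervals $[s_j,s_j+t_0/T(x)]$. Let $R_x$ be the number of initial intervals needed to cover all these times. During each interval, with conditional probability at least $\pi$, the excursion reaches $y_x+\Delta/x$ or dies. So $R_x$ is dominated by a fixed geometric variable. The values of $s$ that contribute to $\Psi_x$ have Lebesgue measure at most $R_x(t_0+\Delta')/T(x)$. Hence $\Psi_x\le C_\delta R_x$ by \eqref{dom}.

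{\bf Step 2.} Put $D_x=T(x)(\sigma_{y_x+\Delta/x}-\sigma_{y_x})$. By the strong Markov property, $D_x$ is bounded by a copy of $\hs_\Delta$, except on an event of probability at most $\bP(\overline X_{\hs_\Delta}\ge xy_x)\to0$. So $D_x$ is asymptotically tight. By Step~1 and Skorokhod's representation along subsequences, it is enough to prove the following. If $\omega_x\to\omega$, where $(y,\omega)$ is a continuity point of $K$, and if $D_x(\omega_x)\le D<\infty$ for large $x$, then $\Psi_x(\omega_x)\to\Psi(\omega)$.

Cut $y_x+I_x$ into $n$ equal windows $(u_{j-1},u_j]$, and put $d_j=T(x)(\sigma_{u_j}-\sigma_{u_{j-1}})(\omega_x)$. Then $\sum_jd_j\le D$. Let $w_*$ lie in the $j$th window. Since $\sigma_u$ is monotone in $u$, the set of $s$ allowed in $\Psi_x(\omega_x)$ contains an interval of length $(\Delta'-d_j)^+/T(x)$ and is contained in an interval of length $(\Delta'+d_j)/T(x)$. Neither interval depends on $w$, and both shrink to the point $t-\sigma_y(\omega)$. By \eqref{bulk} with $\Delta/n$ in place of $\Delta$,
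\[
\frac x\Delta\,\bB_x^s\big(F(s,w\oplus K_{w_*}\omega_x);\ w_*\in(u_{j-1},u_j]\big)\to\frac{\Psi(\omega)}n,
\]
uniformly for $s$ in these intervals, where the left side is read as zero for $s\le\delta$. Summing over $j$ gives
\[
\limsup_{x\to\infty}|\Psi_x(\omega_x)-\Psi(\omega)|\le\frac{D\,\Psi(\omega)}{n\Delta'}.
\]
Now let $n\to\infty$.
\qed

\head{Proof of Theorem~\ref{T4}(1).} Put $x=\bc(t)$ and $\mu_x=(T(x)/\Delta')\,\un_x(\cdot\,;\zeta\in1+J_x)$. Let $F$ be as in Lemma~\ref{L.joint}, and suppose that it vanishes unless $\he$ lies in a compact subset of $(0,\infty)$. For large $x$, Fubini's theorem and the lemma give
\[
\mu_x(F)=\int_0^\infty\bM_x^{1,y}(F)\,dy\to\int_0^\infty\bM_{1,y}(F)\,dy.
\]
In view of \eqref{marg}, it remains to show that
\begin{equation}\label{rest}
\lim_{\delta\to0+}\limsup_{x\to\infty}\mu_x\big(g\le\delta\ \mbox{ or }\ \he\notin(\delta,2/\delta)\big)=0.
\end{equation}
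Let $A_\delta$ be the set of paths on $[0,1/2]$ with $\sup_{[0,\delta]}w=\overline w$ or $\overline w\notin(\delta,1/\delta)$. Apply the Markov property at time $1/2$ and the first part of Lemma~\ref{L.pass}. The mass in \eqref{rest} is at most
\[
C\,\bN_x^{1/2}(A_\delta)+Ct\cdot\sup_{y>0}\bP\big(\hs_y\in t/2+J,\ \overline X_{\hs_y}>x/\delta\big).
\]
By Proposition~\ref{P.tail}, the upper limit of the first term is at most $C\,\bN^{Y,1/2}(A_\delta)$. This tends to zero with $\delta$, since stable excursions start continuously from zero. The second term is handled by the second part of Lemma~\ref{L.pass}.
\qed

\head{Proof of Theorem~\ref{T4}(2).}

{\bf Step 1.} Assume \eqref{C} and let $s_x\to s>0$. The Markov property under $\on_x$ at time $r/2$ and Lemma~\ref{L.pass} give
\[
\on_x(\sigma_u\in r+J_x)\le\on_x(\zeta>r/2)\cdot\frac C{rT(x)}\le\frac{C_s}{T(x)},\qquad u>0,\ r\ge s/2.
\]
By Lemma~\ref{L.dec}(1), it follows that $\bM_x^{s_x,1}(g\le\delta)\le C_s\,m_\delta(x)$ for $\delta<s/4$ and large $x$. By Theorem~\ref{T3} and \eqref{crit}, this vanishes as $x\to\infty$ and then $\delta\to0$. Together with Lemma~\ref{L.joint}, this shows that $\bM_{s,1}$ is finite and that
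\begin{equation}\label{Mconv}
\bM_x^{s_x,1}\Rightarrow\bM_{s,1}.
\end{equation}
The process $Y$ itself satisfies \eqref{C}, by Corollary~\ref{Cor}(1). So $\bM_{s,1}$ is always finite, and it is weakly continuous in $s$ because \eqref{Mconv} holds along all $s_x\to s$. By \eqref{marg}, we may take
\[
\varphi(s)=\frac{\bM_{s,1}(1)}{b\,\un^Y(\he>1)}\quad\mbox{and}\quad\un^Y(\cdot\,|\,\zeta=s,\he=1)=\frac{\bM_{s,1}}{\bM_{s,1}(1)}.
\]
Once we know that $\varphi>0$, both \eqref{joint} and the conditional limit theorem follow from \eqref{Mconv}, \eqref{ht} and Theorem~\ref{T1}.

{\bf Step 2.} We check that $\varphi>0$. As $0<\rho<1$, the process $Y$ has unbounded variation or has arbitrarily small jumps of both signs. Hence on any compact time interval it stays, with positive probability, in any given uniform neighborhood of any linear function starting at zero \cite{Si}. By the Markov property at a small time, the law of $\sigma_1$ under $\on^Y$ charges every open subinterval of $(0,\infty)$.

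Letting the middle piece in Lemma~\ref{L.dec}(2) follow a steep line, we also see that $\bB^{Y,1}(w_*>K)>0$ for every $K$. By scaling, the continuous function $r\mapsto\bB_{r,1}(1)$ is positive at arbitrarily small $r$. It follows that
\[
\bM_{s,1}(1)=\on^Y\big(\bB_{s-\sigma_1,1}(1);\ \sigma_1<s\big)>0.
\]

{\bf Step 3.} Conversely, assume \eqref{joint}. It then holds uniformly for $t/T(x)$ in compact subsets of $(0,\infty)$. Take a sequence along which $\theta(x)\to\theta$. Summing \eqref{joint} over consecutive windows gives
\[
\un\big(1<\zeta/T(x)<2\ \big|\ \he\in x+I\big)\to\theta\int_1^2\varphi(s)\,ds.
\]
By Theorem~\ref{T2}(2), this limit is at least $\theta\int_1^2\varphi(s)\,ds+(1-\theta)\bD(1<\zeta<2)$. Step~2 shows that $\bD(1<\zeta<2)>0$, so $\theta=1$. Thus $\theta(x)\to1$, and \eqref{C} follows from Theorem~\ref{T3}.
\qed

\end{document}
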